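\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Str}{Str}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ta}{\overline{a}}
\newcommand{\tc}{\overline{c}}
\newcommand{\tu}{\overline{u}}
\newcommand{\tx}{\overline{x}}
\newcommand{\Vfin}{V_{\mathrm{fin}}}
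\newcommand{\Gfin}{G_{\mathrm{fin}}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage $#1$:}}

\begin{document}

\title[Invariant measures via dyadic limits]
{Invariant measures via dyadic limits\\ of finite structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ackerman, Freer, Ne\v{s}et\v{r}il, and Patel gave conditions under which the
countable models of an infinitary theory carry a permutation-invariant
probability measure that vanishes on every isomorphism class. We give a short,
self-contained proof of their theorem, in which the random structure is read
off a sequence of finite structures using the binary expansions of independent
random reals. We also use this construction to determine which orbits of a
countable product of symmetric groups carry an invariant probability measure,
correcting their criterion when there are infinitely many finite factors.
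\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tossing a fair coin for each pair of natural numbers almost surely produces a
copy of the Rado graph \cite{ER}, and the distribution of the result does not
depend on how the vertices are labeled. A probability measure on countable
structures with this symmetry is called \emph{invariant}. Petrov and Vershik
\cite{PV} found invariant measures concentrated on Henson's $K_n$-free graphs.
Ackerman, Freer, and Patel \cite{AFP} then showed that the isomorphism class of
a countably infinite structure carries an invariant measure exactly when the
structure has trivial definable closure.

Ackerman, Freer, Ne\v{s}et\v{r}il, and Patel passed from single structures to
theories. Their main theorem \cite[Theorem~4.4]{AFNP} concerns a union of
infinitary $\Pi_2$ theories in growing languages, with constants allowed.
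Suppose that finite configurations can be supplied with witnesses, duplicated,
expanded to larger languages, and split. The theorem says that some invariant
measure is then concentrated on the models of the theory and vanishes on each
isomorphism class. The present paper gives a short proof of this, in the same
generality.

The proof comes down to a way of numbering elements. We build finite structures
$\cA_0,\cA_1,\ldots$ on initial segments of $\Nats$. To obtain $\cA_{n+1}$, we
replace each element $a$ of $\cA_n$ by two copies, numbered $2a$ and $2a+1$,
and list the required witnesses after all the copies. We then take independent
exponential random variables $\xi_0,\xi_1,\ldots$ and let $R(v_1,\ldots,v_r)$
hold when
\[
\cA_n\models R\bigl(\lfloor 2^n\xi_{v_1}\rfloor,\ldots,
\lfloor 2^n\xi_{v_r}\rfloor\bigr)\quad\text{for all large } n.
\]
The distribution of this random structure is the desired measure.

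In \cite{AFNP}, a space and a measure are built together with the structures.
Each stage has four substages, each with its own finite measure. Witnesses are
scheduled by an enumeration of formulas and tuples, and the number of
duplicates is governed by a collision estimate. The limit must then be shown to
be an atomless probability measure of full support. None of this is needed
here. Every element of $\cA_n$, whether copy or witness, stands for an interval
of the \emph{same} length $2^{-n}$, and the total length is allowed to tend to
infinity. A stage is therefore just a finite structure, and the limit space is
the half-line, which comes with its measure.

The underlying plan is not ours. Sampling from a structure on the real line,
with an interval of witnesses for each requirement, is due to Petrov and
Vershik \cite{PV}, and duplication comes from \cite{AFP}. Duplicating all
elements at once, and the factor $1-2^{-\ell}$ in Proposition~\ref{null}, come
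from \cite{AFNP}. Related limit constructions appear in \cite{AFP2}, in
\cite{AFKP}, and in work of Baldwin and Laskowski \cite{BL}, who note that
theirs could be indexed by the levels of the binary tree.

The shortest earlier argument of this kind that we know is that of Marks
\cite{Marks}. He reproves the theorem of \cite{AFP} by a Baire category
argument with a partial order of approximations, obtaining a Borel structure
whose countable dense substructures are all isomorphic to a given one.
Proposition~\ref{dense} follows his formulation, but our recursion needs no
partial order or genericity argument. It also yields the statement about null
isomorphism classes, which goes beyond the theorem of \cite{AFP}. Because every
interval is halved at every stage, that statement reduces to the computation
showing that the Sierpi\'nski carpet has area zero.

A second result, \cite[Theorem~6.11]{AFNP}, concerns the orbits of a countable
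product of symmetric groups. We derive its existence half from the same
construction, under a weaker hypothesis that is also necessary. An example
shows that its other half fails as stated.

\subsection{Outline of the paper}
Section~\ref{prelim} fixes terminology. Section~\ref{construction} contains the
whole proof of the main theorem, Theorem~\ref{main}. Section~\ref{orbits}
treats products of symmetric groups, and Section~\ref{remarks} compares our
wording of the hypotheses with that of \cite{AFNP}.

\section{Preliminaries}
\label{prelim}

\subsection{Infinitary formulas}
Languages are countable and have no function symbols. A
\defn{quantifier-free formula} has finitely many variables and is built from
atomic formulas by negations and countable conjunctions. The \defn{type} of a
finite tuple is the set of atomic and negated atomic formulas that it
satisfies; it determines which quantifier-free formulas hold of the tuple. A
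\defn{pithy $\Pi_2$ theory} is a set of sentences
$(\forall\tx)(\exists y)\psi(\tx,y)$, where $\psi$ is quantifier-free and $\tx$
may be empty.

\subsection{Structures with constants}
Fix a set $C_0$ disjoint from $\Reals$, possibly empty, and a surjection from
the constant symbols onto $C_0$. Structures interpret the constant symbols by
this surjection. Thus a structure $\cA$ has underlying set $A\sqcup C_0$, and
we call $A$ its \defn{constantless part}. A map between constantless parts is
always extended by the identity on $C_0$.

Let $\Str_{C_0,L}$ be the space of $L$-structures with constantless part
$\Nats$, with the $\sigma$-algebra generated by the instances of atomic
formulas. A probability measure on it is \defn{invariant} when it is preserved
by every permutation of $\Nats$, and is \defn{concentrated} on each set of
measure $1$. By a theorem of Scott \cite[\S16.C]{Kechris}, the isomorphism
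class of a countable structure is measurable.

\section{Dyadic limit construction}
\label{construction}

\subsection{Setup}
\label{setup}
Let $L_0\subseteq L_1\subseteq\cdots$ be languages with the same constant
symbols, and let $T_0\subseteq T_1\subseteq\cdots$ be countable pithy $\Pi_2$
theories, with $T_i$ in the language $L_i$. Write $L_\infty$ and $T_\infty$ for
the unions. For each $i$, let $\cK_i$ be an isomorphism-closed class of
$L_i$-structures with finite constantless parts. We assume that some member of
some $\cK_i$ has a non-empty constantless part, and that the following hold for
all $i$ and all $\cA\in\cK_i$.

\begin{itemize}
\item[\textbf{(W)}] For each sentence $(\forall\tx)(\exists y)\psi(\tx,y)$ of
$T_i$ and each tuple $\ta$ from $\cA$ of length $|\tx|$, some extension of
$\cA$ in $\cK_i$ satisfies $(\exists y)\psi(\ta,y)$.

\item[\textbf{(D)}] For each $a\in A$, there is an extension $\cB\in\cK_i$ of
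$\cA$ by one new element $a'$ such that the map sending $a$ to $a'$ and fixing
everything else embeds $\cA$ in $\cB$.

\item[\textbf{(E)}] The structure $\cA$ has an expansion in $\cK_{i+1}$.
\end{itemize}

\begin{definition}
A \defn{double} of $\cA\in\cK_i$ is a structure $\cB\in\cK_j$, for some $j>i$,
such that $B=A\times\{0,1\}$ and, for every $\beta\colon A\to\{0,1\}$, the map
$a\mapsto(a,\beta(a))$ embeds $\cA$ in $\cB|_{L_i}$.
\end{definition}

The last condition is needed only to make isomorphism classes null.

\begin{itemize}
\item[\textbf{(S)}] There is an $\ell\ge1$ such that every
$\cA\in\bigcup_i\cK_i$ with $|A|\ge\ell$ has a \defn{splitting} double: one in
which, for all distinct $a_1,\ldots,a_\ell\in A$, the $2^\ell$ tuples
$\bigl((a_1,\varepsilon_1),\ldots,(a_\ell,\varepsilon_\ell)\bigr)$ do not all
have the same type.
\end{itemize}

These are the conditions of \cite[\S4.1]{AFNP}, phrased for structures in place
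of types. Section~\ref{remarks} gives the translation.

\begin{lemma}
\label{doubles}
Every $\cA\in\cK_i$ has a double.
\end{lemma}
\begin{proof}
Apply (D) to each $a\in A$ in turn, and then apply (E). At the step for $a$,
both the inclusion and the map moving $a$ to $a'$ are embeddings. Call these
two elements $(a,0)$ and $(a,1)$. Each map $a\mapsto(a,\beta(a))$ is then a
composition of embeddings.
\end{proof}

\subsection{Construction}
\label{stages}
Write $T_\infty$ as an increasing union of finite sets $\Sigma_n\subseteq T_n$,
and $C_0$ as an increasing union of finite sets $F_n$. If (S) fails, put
$\ell=1$. We choose indices $i_0<i_1<\cdots$ and structures
$\cA_n\in\cK_{i_n}$ with $A_n=\{0,\ldots,k_n-1\}$.

\stage{0} Using (D), choose any $\cA_0$ with $k_0\ge\ell$.

\stage{n+1} Take a double of $\cA_n$, splitting if (S) holds, and rename
$(a,\varepsilon)$ as $2a+\varepsilon$. This determines $i_{n+1}>n$. Apply (W)
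finitely many times, to provide a witness for every sentence of $\Sigma_n$ at
every tuple from $\{0,\ldots,2k_n-1\}\cup F_n$. Then apply (D) until the
constantless part has at least $3k_n$ elements. Number the new elements
consecutively from $2k_n$, and call the result $\cA_{n+1}$.

\stage{\infty} Let $X=[0,\infty)$. Put $x[n]=\lfloor2^nx\rfloor$ for $x\in X$
and $c[n]=c$ for $c\in C_0$, and apply this notation to tuples entrywise.
Define an $L_\infty$-structure $\cX$ with constantless part $X$ by
\[
\cX\models R(\tx)\quad\text{if and only if}\quad
\cA_n\models R(\tx[n])\text{ for all large }n.
\]
Its relations are Borel, since the maps $x\mapsto x[n]$ are.

\medskip
Call a tuple $\tx$ from $\cX$ \defn{resolved at $n$} when $x\mapsto x[n]$ maps
the set of its entries injectively into $\cA_n$. As $k_n\ge3^n$, each tuple is
resolved at all large $n$.

\begin{lemma}
\label{stable}
If $\tx$ is resolved at $n$, then its $L_{i_n}$-type in $\cX$ is the type of
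$\tx[n]$ in $\cA_n$.
\end{lemma}
\begin{proof}
For real $x$ we have $x[n+1]\in\{2x[n],\,2x[n]+1\}$. Hence $\tx[n+1]$ is the
image of $\tx[n]$ under one of the embeddings $a\mapsto2a+\beta(a)$. So these
two tuples have the same $L_{i_n}$-type, and $\tx$ is resolved at $n+1$. By
induction, $\tx[m]$ has that $L_{i_n}$-type for every $m\ge n$.
\end{proof}

\subsection{Invariant measures via sampling}

\begin{proposition}
\label{dense}
If $D\subseteq X$ is dense, then the substructure $\cX_D$ of $\cX$ with
constantless part $D$ is a model of $T_\infty$.
\end{proposition}
\begin{proof}
Fix a sentence of $T_\infty$, with quantifier-free part $\psi$, and a tuple
$\tx$ from $\cX_D$ of the appropriate length. Take $n$ so large that the
sentence is in $\Sigma_n$, the tuple is resolved at $n$, and its entries from
$C_0$ are in $F_n$. Stage $n+1$ provides an element $b$ with
$\cA_{n+1}\models\psi(\tx[n+1],b)$.

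If $b\in C_0$, let $y=b$. If $b=x[n+1]$ for an entry $x$ of $\tx$, let $y=x$.
Otherwise use density to choose $y\in D$ with $\lfloor2^{n+1}y\rfloor=b$. In
each case $y[n+1]=b$ and $\tx y$ is resolved at $n+1$, so
$\cX_D\models\psi(\tx,y)$ by Lemma~\ref{stable}.
\end{proof}

\begin{proposition}
\label{null}
If \textup{(S)} holds, then the set $Z\subseteq X^\ell$ of realizations of any
one $L_\infty$-type is Lebesgue null.
\end{proposition}
\begin{proof}
By an $n$-cube we mean a set $\{\tx\in X^\ell:\tx[n]=\ta\}$, where $\ta$
consists of distinct elements of $A_n$. Each $n$-cube is the union of $2^\ell$
many $(n+1)$-cubes of equal volume. The $L_{i_{n+1}}$-type is constant on each
of these by Lemma~\ref{stable}, and by splitting it is not the same on all of
them. So at least one of them misses $Z$.

Iterating, we see that $Z$ occupies at most a fraction $(1-2^{-\ell})^m$ of any
cube, for every $m$. Thus $Z$ meets each cube in a null set. The countably many
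cubes cover $X^\ell$, apart from the null set of tuples with a repeated entry.
\end{proof}

We now obtain \cite[Proposition~4.3 and Theorem~4.4]{AFNP}.

\begin{theorem}
\label{main}
In the setting of \S\ref{setup}, with \textup{(W)}, \textup{(D)}, and
\textup{(E)}, some invariant probability measure on $\Str_{C_0,L_\infty}$ is
concentrated on the models of $T_\infty$. If \textup{(S)} also holds, the
measure can be chosen so that every isomorphism class has measure $0$.
\end{theorem}
\begin{proof}
Let $\xi_0,\xi_1,\ldots$ be independent exponential random variables of mean
$1$. Almost surely they are distinct and form a dense subset of $X$. Let $\cN$
be the pullback of $\cX$ along $v\mapsto\xi_v$. Its distribution is invariant
because the $\xi_v$ are i.i.d., and $\cN\models T_\infty$ almost surely by
Proposition~\ref{dense}.

Now assume (S), and fix a countable structure $\cM$. If $\cN\cong\cM$, then
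$(\xi_0,\ldots,\xi_{\ell-1})$ has one of the countably many types realized in
$\cM$. By Proposition~\ref{null}, this has probability~$0$.
\end{proof}

\section{Orbits of products of symmetric groups}
\label{orbits}

Partition a countably infinite set $V$, disjoint from $\Reals$, into
\defn{blocks}. Let $V_\infty$ be the union of the infinite blocks and $\Vfin$
the union of the finite ones. The permutations preserving every block form a
group $G=G_\infty\times\Gfin$, whose factors act on $V_\infty$ and $\Vfin$.

Let $L$ be a relational language with a unary symbol for each block, and let
$\cM$ be an $L$-structure on $V$ in which these symbols name the blocks. Its
$G$-orbit $\Orb(\cM)$ consists of the copies of $\cM$ on $V$ that interpret
these symbols in the same way. As $L$ and $\cM$ vary, every transitive Borel
$G$-space is isomorphic to such an orbit \cite[Theorem~2.7.4]{BK}, though we
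will not need this fact. Put $H=\Aut(\cM)$. For $Y\subseteq V$, the
\defn{definable closure} $\dcl(Y)$ is the set of points fixed by all members of
$H$ that fix $Y$ pointwise.

\begin{theorem}
\label{orbit-theorem}
There is a $G$-invariant probability measure on $\Orb(\cM)$ if and only if
\begin{equation}
\label{criterion}
\dcl(\ta)\subseteq\ta\cup\Vfin\quad\text{for every finite tuple $\ta$ from $V$.}
\end{equation}
\end{theorem}

With a single block, this is the theorem of \cite{AFP} for relational
languages. The criterion given in \cite[Theorem~6.11]{AFNP} is
\emph{almost-trivial definable closure}, namely
$\dcl(\ta\cup\Vfin)=\ta\cup\Vfin$ for all $\ta$. That condition implies
\eqref{criterion}, and is equivalent to it when $\Vfin$ is finite. We show in
\S\ref{example} that it is not necessary in general.

\subsection{Necessity of the criterion}
This direction is the argument of \cite{AFP}.

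\begin{proposition}
If \eqref{criterion} fails, then $\Orb(\cM)$ has no $G$-invariant probability
measure.
\end{proposition}
\begin{proof}
Suppose $b\in\dcl(\ta)\setminus\ta$ lies in an infinite block $U$, and that
there is such a measure. The countably many measurable sets
\[
E(\tu,v)=\{\cN\in\Orb(\cM):(\cN,\tu,v)\cong(\cM,\ta,b)\},
\qquad v\in U\setminus\tu,
\]
cover the orbit, so one of them has positive measure. Fix its $\tu$ and let $v$
vary. The resulting sets are disjoint because $b\in\dcl(\ta)$, and they have
equal measure because transpositions in $U$ interchange them. There are
infinitely many of them, which is impossible.
\end{proof}

\subsection{Sufficiency of the criterion}

\begin{proposition}
If \eqref{criterion} holds, then $\Orb(\cM)$ has a $G$-invariant probability
measure.
\end{proposition}
\begin{proof}
As in \cite{AFNP}, it suffices to find a $G_\infty$-invariant measure. Indeed,
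$\Gfin$ is compact and commutes with $G_\infty$, so we can then average over
its Haar measure. In particular, we may assume $V_\infty\neq\emptyset$.

\emph{The classes.} Let $C_0=\Vfin$, with a constant symbol for each element.
Let $V_i$ be the union of $V_\infty$ and the first $i$ finite blocks (all of
them, if there are fewer). Let $L_i$ consist of the constant symbols and a
relation symbol for each $H$-orbit of non-empty tuples from $V_i$. Interpreting
each symbol by its orbit gives an $L_\infty$-structure $\cM^*$ on $V$. Let
$\cK_i$ consist of the copies of substructures of $\cM^*|_{L_i}$ with finite
constantless part. Let $T_i$ consist of the sentences
\[
(\forall\tx)(\exists y)\bigl(O'(\tx)\to O(\tx,y)\bigr),
\]
where $O\in L_i$ and $O'$ is the orbit obtained by deleting the last coordinate
(read as ``true'' if $O$ is unary).

Condition (E) is clear, and (W) holds because $\cM^*\models T_i$. For (D), let
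$A\subseteq V_\infty$ be finite and let $a\in A$. By \eqref{criterion}, some
$h\in H$ moves $a$ and fixes the finite set
$(A\setminus\{a\})\cup(V_i\setminus V_\infty)$ pointwise. The relations of
$L_i$ hold only of tuples from $V_i$, so $a'=h(a)$ is as required.

Let $\cX$ be the structure built in \S\ref{stages}. By Lemma~\ref{stable},
\begin{equation}
\label{local}
\text{for each $i$, every tuple from $\cX$ has the $L_i$-type of a tuple from
$\cM^*$.}
\end{equation}

\emph{The dense substructures.} Let $D\subseteq X$ be countable and dense. For
tuples $\tx$ from $\cX_D$ and $\ta$ from $V$, write $\tx\sim\ta$ when both are
empty or $\tx$ satisfies the symbol for the orbit of $\ta$. By \eqref{local},
related tuples satisfy the same atomic formulas without constant symbols.

Suppose $\tx\sim\ta$. Given $b\in V$, Proposition~\ref{dense} supplies $y$ in
$\cX_D$ with $\tx y\sim\ta b$. Conversely, given $y$, take $i$ so that $V_i$
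contains $\ta$ and all entries of $\tx y$ from $C_0$, and take $\tc d$ in
$\cM^*$ with the $L_i$-type of $\tx y$. Then $\tc d$ lies in $V_i$, so
$\tx y\sim\tc d$. Also $h(\tc)=\ta$ for some $h\in H$, and hence
$\tx y\sim\ta\,h(d)$.

By back-and-forth, $\cX_D$ and $\cM^*$ are isomorphic once the constant symbols
are forgotten. Each relation of $\cM$ is a union of orbits; interpret it in
$\cX$ by the corresponding union. Then $\cX_D\cong\cM$ as $L$-structures.

\emph{Sampling.} By \eqref{local}, each element of $C_0$ satisfies the same
block symbol in $\cX$ as in $\cM$, and the symbols for the infinite blocks $U$
partition $X$ into sets $X_U$. Each $X_U$ is non-empty by the previous
paragraph, and is a union of dyadic intervals by Lemma~\ref{stable}, since the
orbits of points of $U$ have symbols in $L_0$.

Choose $\xi_v$ independently for $v\in V_\infty$, using the exponential
distribution conditioned on $X_U$ when $v\in U$. Each $U$ is infinite, so
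almost surely these points are distinct and dense in $X$. The $L$-structure
pulled back along $v\mapsto\xi_v$ is then a copy of $\cM$ with the same blocks,
and its distribution is $G_\infty$-invariant.
\end{proof}

This completes the proof of Theorem~\ref{orbit-theorem}.

\subsection{An example with infinitely many finite blocks}
\label{example}

\begin{proposition}
For $G=S_\infty\times\prod_{n\ge1}S_{2^n}$, there is a structure $\cM$ such
that $\Orb(\cM)$ has a $G$-invariant probability measure and $\dcl(\Vfin)=V$.
\end{proposition}
\begin{proof}
Let $U_n$ be the block of size $2^n$. For $v\in V_\infty$ and $n\ge1$, choose
$f_v(n)\in U_n$ uniformly and independently, and join $v$ to $f_v(n)$ by an
edge. The resulting random structure has a $G$-invariant distribution. Almost
surely it has the following two properties.
\begin{itemize}
\item[(a)] If $v\ne w$, then $f_v(n)=f_w(n)$ for only finitely many $n$.
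\item[(b)] Suppose $F\subseteq V_\infty$, $|F|\le m<\infty$, and $u_n\in U_n$
for $n\le m$. Then some $v\in V_\infty\setminus F$ has $f_v(n)=u_n$ for
$n\le m$, and $f_v(n)\ne f_w(n)$ for all $n>m$ and $w\in F$.
\end{itemize}
Property (a) follows from the Borel--Cantelli lemma. For (b), given
$(f_w)_{w\in F}$, each $v\notin F$ succeeds independently with probability at
least $\prod_{n\le m}2^{-n}\prod_{n>m}(1-m2^{-n})>0$.

Let $f$ and $f'$ both satisfy (a) and (b). Call a partial injection $\sigma$ of
$V_\infty$ \emph{good} when there are permutations $\pi_n$ of $U_n$ with
$\pi_n(f_w(n))=f'_{\sigma(w)}(n)$ for all $n$ and all $w$ in its domain.
Equivalently, $f_v(n)=f_w(n)$ exactly when
$f'_{\sigma(v)}(n)=f'_{\sigma(w)}(n)$.

A finite good map $\sigma$ extends to any new point $v$. To see this, use (a)
to choose $m\ge|\sigma|$ beyond which $f_v$ never agrees with any $f_w$ for $w$
in the domain. Then apply (b) to $f'$, with $F$ the range of $\sigma$ and
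$u_n=\pi_n(f_v(n))$. Back-and-forth now gives a good bijection, which together
with its permutations $\pi_n$ is an isomorphism belonging to $G$.

So the distribution is concentrated on a single orbit. By (a), distinct points
of $V_\infty$ have distinct sets of neighbors in $\Vfin$. Hence only the
identity automorphism fixes $\Vfin$ pointwise.
\end{proof}

\section{Concluding remarks}
\label{remarks}

We close by matching the hypotheses of \S\ref{setup} with those of
\cite[\S4.1]{AFNP}.

\subsection{Types and structures}
In \cite{AFNP}, each $T_i$ decides all quantifier-free sentences, which
determines $C_0$. One is also given a countable set $Q_i$ of $L_i$-types of
tuples of non-constant elements, each consistent with $T_i$. Let $\cK_i$
consist of the structures whose constantless part can be listed so as to
realize a member of $Q_i$. The further condition (C) of \cite{AFNP}, closure
under subtuples, allows repeated entries to be deleted, and conditions (D) and
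(E) there become ours. That some type has at least one variable is assumed
tacitly there, at Stage~$2.0$. Our proof does not use the countability of
$Q_i$.

\subsection{The splitting condition}
The displayed form of (S) in \cite{AFNP} asks for different types for every
pair of the $2^\ell$ tuples, where the pair must be understood to be distinct.
The explanation following it, and the proof, ask this only of some pair. We
have assumed the weaker form, so Theorem~\ref{main} covers both. If a splitting
type identifies the two copies of a variable, (D) separates them, and (E)
ensures that the index of the language increases.

\subsection{The witness condition}
The displayed form of (W) in \cite{AFNP} mentions only tuples $\ta$ that list
all of $A$. It implies ours if $T_i$ is taken to be closed under adding dummy
variables and substituting variables or constants for the universally
quantified ones. It is applied to arbitrary tuples from $A$ at Stage~$n.1$
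there, and the conclusion concerns tuples containing constants as well. We have
therefore stated it for all tuples.

The theorem is false without this understanding. Let each $T_i$ consist of
$(\exists y)P(y)$, $(\exists y)R(y)$, and a universal sentence saying that $P$
and $R$ do not both have two or more elements. Let $L_i$ have $i$ further unary
symbols, and let $\cK_i$ consist of the finite structures in which $P$ or $R$
is empty. The narrow form of (W) holds, as do all the other hypotheses, with
$\ell=1$. In every model, $P$ or $R$ is a singleton. But under an invariant
measure the events $P=\{v\}$, for $v\in\Nats$, are disjoint and equally likely,
hence null, and likewise for $R$. Tuples containing constants cannot be
exempted either, since $(\forall x)(\exists y)\bigl(x=c\to P(y)\bigr)$ would
then impose $(\exists y)P(y)$ without requiring any witness in $P$.

\end{document}
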